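\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pblm}[thm]{Problem}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Failure of the Griffiths Inequalities for\\ Non-Abelian Lattice Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lattice gauge theories with an abelian gauge group satisfy the Griffiths
inequalities, by a theorem of Ginibre. We settle the question of whether this
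extends to other groups: for the Wilson action in dimension at least three, the
second Griffiths inequality holds if and only if the compact gauge group is
abelian. For every non-abelian group, two plaquettes can be negatively
correlated. The failure does not depend on inhomogeneous or strong couplings.
For a connected non-abelian group, the second inequality is violated by
polynomials in self-avoiding Wilson loops in every Gibbs state on $\Z^d$, at
every value of the coupling. For $SU(N)$ and $U(N)$ the same is true of the
first inequality. We also show that at finite temperature the mean square
Polyakov loop is not an increasing function of the spatial coupling. In $2+1$
dimensions, raising this coupling can take it from nearly its maximum to nearly
its value under Haar measure.
\end{abstract}

\section{The model and the main results} \label{sec:one}

Much of the nonperturbative theory of abelian lattice gauge fields rests on the
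correlation inequalities of Griffiths, Kelly, Sherman and Ginibre
(\cite{Gr,KS,Gi}). They make each Wilson loop expectation an increasing function
of each coupling constant. This gives the infinite volume limit at all
couplings, and it allows different lattices and different couplings to be
compared (see \cite{Se} and Section~4 of \cite{FLV}). No such inequalities have
been proved for non-abelian groups, a gap noted for instance in \cite{Or}. Yet
the Wilson action is ferromagnetic for every group, in the sense that its
Boltzmann factor is a nonnegative combination of characters. One may therefore
ask whether the inequalities survive for some non-abelian groups, or at least in
some range of couplings. This paper shows that they do not.

Our examples come from two effects which have no abelian counterpart. The first
is that the plaquettes of a two-dimensional torus encourage the holonomies
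around its two cycles to commute. If one of these holonomies is disordered, the
other is pushed toward the center of the group. Ordering the first removes this
pressure, so the two compete. The second effect is that, in a connected
non-abelian group, most approximate solutions of $x^a=I$ can be far from $I$.

We now fix notation. Let $G$ be a closed subgroup of $U(N)$; finite groups are
allowed. Integrals over $G$ are with respect to normalized Haar measure. Write
$$\chi(g)=\tr g,\qquad W(g)=\operatorname{Re}\chi(g),\qquad [x,y]=xyx^{-1}y^{-1}.$$

\noindent{\bf ASSUMPTION:} The dimension $d$ is at least 3 everywhere in this paper.

\medskip
Let $\Lambda$ be either a box in $\Z^d$ or a periodic lattice
$\Lambda_{n,L}=\Z_n^{d-1}\times\Z_L$ with $n\ge5$ and $L\ge3$. A configuration
assigns an element $U_{uv}\in G$ to each oriented edge, with
$U_{vu}=U_{uv}^{-1}$. The {\bf holonomy} $U_\gamma$ of a path $\gamma$ is the
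ordered product of its edge variables. For a closed path, $W_\gamma=W(U_\gamma)$
is the {\bf Wilson loop}. A {\bf plaquette} is a unit square, which we identify
with the loop bounding it.

\begin{defn}
Given couplings $J_p\ge0$ on the plaquettes of $\Lambda$, the {\bf Wilson
measure} is the probability measure whose density with respect to product Haar
measure is proportional to $\exp(\sum_pJ_pW_p)$. A {\bf Gibbs state} on $\Z^d$
at coupling $\beta$ is a probability measure for which the conditional law of
any finite set of edge variables, given the others, has density proportional to
$\exp(\beta\sum_pW_p)$, the sum being over plaquettes containing one of these
edges. Expectations are written $\av{\cdot}$.
\end{defn}

\begin{defn}
A {\bf ferromagnetic observable} is a polynomial with nonnegative coefficients
in the Wilson loops of self-avoiding closed paths. A measure satisfies the {\bf
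first} and {\bf second Griffiths inequalities} if, respectively,
$$\mbox{\rm (G1)}\quad \av F\ge0,\qquad\qquad
\mbox{\rm (G2)}\quad \av{FF'}\ge\av F\av{F'}$$
for all ferromagnetic observables $F$ and $F'$.
\end{defn}

Since $\partial\av F/\partial J_p=\Cov(F,W_p)$, monotonicity in the couplings is
a special case of (G2). When $G$ is abelian, the configurations form a compact
abelian group on which each $W_\gamma$ is real and positive definite. The
following is then contained in \cite{Gi}.

\begin{thm}[Ginibre] \label{th:gin}
If $G$ is abelian, every Wilson measure satisfies (G1) and (G2).
\end{thm}

Some negative results in this direction are known. Sylvester \cite{Sy} showed
that the sufficient condition used by Ginibre can fail for $O(N)$ spins, without
contradicting (G2) itself; see \cite{Ab} for an account of the problem for spin
systems. In gauge theory, a loop which winds twice around the same region can
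have negative expectation, as one sees from strong coupling expansions and from
the exact solution in two dimensions (\cite{GH,MK,KSK}). We admit only
self-avoiding loops, so that no example below relies on the trace of a power of
a holonomy being an allowed observable. Finally, Theorem~E.8 of \cite{To} shows
that $U(1)$ Wilson loops need not be monotone in the character coefficients of
the plaquette weights. These are different parameters from the couplings $J_p$.

On $\Lambda_{n,L}$ we call the last coordinate time. An edge in that direction,
or a plaquette containing such an edge, is {\bf temporal}, and the others are
{\bf spatial}. For $v\in\Z_n^{d-1}$, let $P_v$ be the holonomy of the straight
loop which starts at $(v,0)$ and winds once around the time direction. This is
the {\bf Polyakov loop}, and we put $P=P_0$. Our first result applies to all
non-abelian groups.

\begin{thm} \label{th:main}
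Let $G$ be non-abelian. \\
(i) There are strictly positive couplings on the box $\{0,1,2,3\}^d$ and
plaquettes $p,q$ for which $\Cov(W_p,W_q)<0$. \\
(ii) For every $L\ge3$ there are an integer $j\ge1$ and $\beta_0>0$ with the
following property. If $n\ge5$, all couplings on $\Lambda_{n,L}$ equal
$\beta\in(0,\beta_0)$, and $p$ is a spatial plaquette with a corner at the
origin, then
$$\Cov\big(W(P)^{2j},\,W_p^{2j}\big)<0.$$
\end{thm}

Combining this with Theorem~\ref{th:gin} gives a complete classification.

\begin{cor}
The following four conditions are equivalent. \\
(i) $G$ is abelian. \\
(ii) Every Wilson measure satisfies (G2). \\
(iii) Every Wilson measure with constant couplings satisfies (G2). \\
(iv) In every box, each plaquette expectation is a nondecreasing function of
each coupling.
\end{cor}

Theorem~\ref{th:main} leaves room for the inequalities to hold in the
homogeneous theory on $\Z^d$, for example at the large values of $\beta$
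relevant to the continuum limit. The next theorem excludes this for all $\beta$.

\begin{thm} \label{th:all}
Let $G$ be connected and non-abelian, and let $\beta\ge0$. \\
(i) No Gibbs state on $\Z^d$ at coupling $\beta$ satisfies (G2). \\
(ii) If $G$ is $SU(N)$ or $U(N)$, $N\ge2$, then no such Gibbs state satisfies (G1).
\end{thm}

We turn last to the usual model of gauge fields at finite temperature. Give the
spatial plaquettes of $\Lambda_{n,L}$ the coupling $s$ and the temporal ones the
coupling $t$, and set
$$M_n(s,t)=\av{|\chi(P)|^2}.$$
If $G$ acts irreducibly on $\mathbb C^N$, then $|\chi|^2$ has Haar average 1 and
maximum $N^2$.

\begin{thm} \label{th:pol}
Suppose that $G$ acts irreducibly on $\mathbb C^N$, $N\ge2$, and fix $L\ge3$. \\
(i) For every sufficiently small $t>0$ there are $c>0$, $s_1$ and $n_0$ such that
$$M_n(s,t)\le M_n(0,t)-c\qquad\mbox{for all }s\ge s_1,\ n\ge n_0.$$
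(ii) Let $G$ be connected and $d=3$. Given $\epsilon>0$ and $s_0\ge0$, for every
sufficiently large $t$ there are $s_1$ and $n_0$ such that for all $n\ge n_0$,
$$M_n(s,t)\ge N^2-\epsilon\quad\mbox{if }s\le s_0,\qquad\qquad
M_n(s,t)\le1+\epsilon\quad\mbox{if }s\ge s_1.$$
\end{thm}

\noindent{\em Remarks:} $(i)$ The bounds are uniform in $n$, so they persist in
the infinite volume limit. Part (i) includes $SU(3)$ in $3+1$ dimensions. \\
$(ii)$ For $SU(2)$ we have $M_n=\av{W(P)^2}$. For $U(N)$, and for $SU(N)$ with
$N\ge3$, multiplying all temporal edges at one time by a central element shows
that $\av{\chi(P)^2}=0$, so $M_n=2\av{W(P)^2}$. For these groups the quantity
which decreases is thus the expectation of a ferromagnetic observable. \\
$(iii)$ The tendency of $P$ to lie near the center is the familiar mechanism of
deconfinement; see \cite{GPY}, and \cite{BS,TY} for rigorous results. The first
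bound in part (ii) is of this kind. The second is proved by Mermin's method
\cite{Me}.

\medskip
One natural special case of (G2) is not decided by our examples.

\begin{pblm}
On $\Z^d$ with all couplings equal to $\beta$, is the expectation of a single
rectangular $SU(N)$ Wilson loop nondecreasing in $\beta$?
\end{pblm}

The remaining sections contain the proofs. Section~\ref{sec:prelims} gathers
some facts about convolutions of class functions and about the limits of small
and large couplings. Theorem~\ref{th:main} is proved in Section~\ref{sec:main},
Theorem~\ref{th:all} in Section~\ref{sec:all}, and Theorem~\ref{th:pol} in
Section~\ref{sec:pol}.

\section{Background results} \label{sec:prelims}

Let $\|\cdot\|$ be the Hilbert--Schmidt norm, and put
$\psi(g)=N-W(g)=\frac12\|g-I\|^2$. The quantity $\|g-I\|$ is unchanged by
conjugation and inversion, and
\begin{equation} \label{eq:tri}
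\|gh-I\|\le\|g-I\|+\|h-I\|.
\end{equation}
Let $D=\dim G$ and let $b(\eta)$ be the Haar measure of $\{g:\|g-I\|\le\eta\}$.
Define
$$z(\beta)=\int e^{-\beta\psi(g)}\,dg,\qquad K_\beta(g)=e^{-\beta\psi(g)}/z(\beta).$$
Since $G$ is a compact manifold, $z(\beta)\asymp b(\beta^{-1/2})\asymp\beta^{-D/2}$
for $\beta\ge1$, where $\asymp$ means that the ratio lies between two positive
constants. The measures $K_\beta(g)\,dg$ converge to the point mass at $I$ as
$\beta\to\infty$. The letters $c,C$ denote positive constants which may change
from line to line.

\subsection{Discs and commutators}

The first lemma is the standard integration rule of two-dimensional gauge theory
\cite{Mi}.

\begin{lem} \label{lem:disc}
Let $\kappa$ be a continuous class function with $\kappa(g^{-1})=\kappa(g)$.
Suppose that $m$ plaquettes tile a disc, whose boundary may be glued to itself.
Integrating $\prod_r\kappa(U_r)$ over the interior edges gives the convolution
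power $\kappa^{*m}$ evaluated at the boundary holonomy. In particular, suppose
that $m$ plaquettes tile a torus which is cut into a disc by two self-avoiding
loops $\alpha,\alpha'$ meeting only at their base point. Then for continuous $F$,
\begin{equation} \label{eq:torus}
\int F(U_\alpha,U_{\alpha'})\prod_r\kappa(U_r)\,dU=
\iint F(x,y)\,\kappa^{*m}([x,y])\,dx\,dy.
\end{equation}
\end{lem}

\pf The identity $\int\kappa_1(ug)\kappa_2(g^{-1}v)\,dg=(\kappa_1*\kappa_2)(uv)$
merges two faces across a common edge. Apply it along a spanning tree of the
dual graph of the disc. The interior edges which remain form trees attached to
the boundary, and they cancel in the boundary word of the merged face. On the
torus this word is $[U_\alpha,U_{\alpha'}]$, up to conjugation and inversion.
The two holonomies are independent and Haar distributed because $\alpha$ and
$\alpha'$ share no edge. \qed

\begin{lem} \label{lem:strict}
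Let $\kappa$ be either $K_\beta$ with $\beta>0$, or $W-\int W$. Let $m\ge2$ and
$T=\kappa^{*m}$. Then $T$ is a uniformly convergent sum of irreducible characters
with nonnegative coefficients. If $G$ is non-abelian, then
$$\iint T([x,y])\,dx\,dy<T(I).$$
\end{lem}

\pf Write $\kappa=\sum_\pi a_\pi\chi_\pi$, where $\pi$ runs over irreducible
representations, of dimensions $d_\pi$. Since $W=(\chi+\bar\chi)/2$ and products
of characters are characters, all $a_\pi$ are nonnegative. Moreover $a_\pi>0$
for each nontrivial constituent of $\chi$. By Schur orthogonality,
$T=\sum_\pi a_\pi^md_\pi^{1-m}\chi_\pi$. This converges uniformly because
$\sum a_\pi^2<\infty$ and $a_\pi/d_\pi$ is bounded. As $T$ is real,
$$T(I)-T(g)=\sum_\pi a_\pi^md_\pi^{1-m}\big(d_\pi-\operatorname{Re}\chi_\pi(g)\big).$$
Every term is nonnegative. If $g\ne I$, some constituent of $\chi$ gives a
positive term. When $G$ is non-abelian, $\{(x,y):[x,y]\ne I\}$ is open and
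nonempty, so it has positive measure. \qed

\begin{lem} \label{lem:kernel}
Fix $L\ge2$, and let $t\ge1$ and $T=K_t^{*L}$. Then $T\le1/z(t)$ and
\begin{equation} \label{eq:upper}
z(t)T(g)\le L\exp\big(-t\|g-I\|^2/(2L^2)\big).
\end{equation}
There is $c>0$, independent of $t$, such that $z(t)T(g)\ge c$ whenever
$\|g-I\|\le2t^{-1/2}$.
\end{lem}

\pf The value $T(g)$ is the integral of $K_t(g_1)\cdots K_t(g_L)$ over
$g_1\cdots g_L=g$, and any $L-1$ of the $g_i$ may serve as the integration
variables. The first bound follows from $K_t\le1/z(t)$. By~(\ref{eq:tri}), some
$g_i$ has $\|g_i-I\|\ge\|g-I\|/L$. Bounding that factor, integrating the others
and summing over $i$ gives~(\ref{eq:upper}). For the lower bound, restrict
$g_1,\ldots,g_{L-1}$ to lie within $t^{-1/2}$ of $I$. Each of these sets has
$K_t$-measure at least $c$, and then $\|g_L-I\|\le(L+1)t^{-1/2}$. \qed

\subsection{Small couplings}

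We use the convergence of the cluster expansion in the following form; see
Section~3 of \cite{OS} or Chapter~3 of \cite{Se}.

\begin{lem} \label{lem:os}
There is $\beta_*>0$, depending only on $d$ and $N$, such that the following
holds. Let $J_p=\beta a_p$ with $a_p\in[0,1]$, and let $F$ be a continuous
function of at most $m$ edge variables. Then $\av F$ extends analytically to
$\{\beta\in\mathbb C:|\beta|<\beta_*\}$, where it is bounded by
$C_m\|F\|_\infty$. The constant $C_m$ does not depend on $\Lambda$ or on the $a_p$.
\end{lem}

The next lemma identifies the leading term for observables containing $P$.

\begin{lem} \label{lem:layer}
On $\Lambda_{n,L}$, let the temporal coupling be $\beta$ and the spatial
coupling be either $\beta$ or $0$. Put $T_0=(W-\int W)^{*4L}$. Let $f,g$ be
continuous class functions of mean zero, and let $p$ be a spatial plaquette with
a corner at the origin. Then as $\beta\to0$, uniformly in $n$,
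\begin{align}
\av{f(P)}&=2(d-1)(d-2)\,\beta^{4L}\iint f(x)\,T_0([x,y])\,dx\,dy+O(\beta^{4L+1}),
\label{eq:one}\\
\av{f(P)g(U_p)}&=\beta^{4L}\iint f(x)g(y)\,T_0([x,y])\,dx\,dy+O(\beta^{4L+1}).
\label{eq:two}
\end{align}
\end{lem}

\pf By Lemma~\ref{lem:os} and Cauchy's estimates, it is enough to find the
Taylor coefficients up to order $4L$ for fixed $n$. Write $K_\beta=1+\kappa$,
so that $\int\kappa=0$ and $\kappa=\beta(W-\int W)+O(\beta^2)$. Let $F$ be either
observable. Up to a factor $1+O(\beta)$, its expectation is
\begin{equation} \label{eq:sum}
\sum_S\int F\prod_{r\in S}\kappa(U_r)\,dU,
\end{equation}
where $S$ runs over sets of plaquettes with nonzero coupling. The term indexed by
$S$ is $O(\beta^{|S|})$. Suppose that it is not zero.

For $k\in\Z_L$, the temporal plaquettes of $S$ between times $k$ and $k+1$
project to a set $S_k$ of edges of $\Z_n^{d-1}$. A vertex $v\ne0$ cannot have
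degree one in $S_k$. If it did, the temporal edge above $v$ in this layer would
occur in exactly one factor of the integrand, and integrating over it would give
zero. For the same reason, since $\int f=0$, the vertex $0$ has positive degree
in $S_k$. So $S_k$ is nonempty and has at most one leaf, and it must contain a
cycle. As $n\ge5$, it follows that $|S_k|\ge4$, with equality only if $S_k$ is a
unit square through $0$.

Hence $|S|\ge4L$. If equality holds, $S$ contains no spatial plaquette. Then
$S_{k-1}=S_k$ for $1\le k\le L-1$, since otherwise some spatial edge at time $k$
would occur in exactly one factor. Thus $S$ is the torus swept out by the
boundary of one of the $2(d-1)(d-2)$ unit squares through $0$. If $F$ contains
the factor $g(U_p)$, this square must be $p$, since otherwise an edge of $p$
would occur only in that factor. Both formulas now follow
from~(\ref{eq:torus}). \qed

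\subsection{Large spatial coupling}

\begin{lem} \label{lem:flat}
On $\Lambda_{n,L}$, fix the temporal coupling $t$ and let the spatial coupling
$s$ tend to infinity. Then $\av{\psi(U_p)}\to0$ for spatial plaquettes $p$,
uniformly in $n$ and $p$.
\end{lem}

\pf Let $V=n^{d-1}L$, let $E$ be the sum of $\psi(U_p)$ over spatial plaquettes,
and let $Z=\int\exp(-\sum_pJ_p\psi(U_p))\,dU$. Jensen's inequality gives
$e^{s\av E}\le\av{e^{sE}}\le1/Z$. If all $dV$ edge variables are within $\eta$ of
$I$, then $\psi(U_p)\le8\eta^2$ for every $p$. Hence
$Z\ge b(\eta)^{dV}\exp(-8\eta^2(s+t)d^2V)$. There are at least $V$ spatial
plaquettes, and they are equivalent under the symmetries of the lattice.
Therefore
$$\av{\psi(U_p)}\le8d^2\eta^2\Big(1+\frac ts\Big)+\frac ds\log\frac1{b(\eta)}.$$
Let $s\to\infty$ and then $\eta\to0$. \qed

\section{Proof of Theorem~\ref{th:main}.} \label{sec:main}

\noindent{\bf Proof of (i).} We work in the first three coordinates. The ring
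$$\big([0,3]^2\setminus(1,2)^2\big)\times[0,1]$$
consists of eight cubes, and its boundary is a torus of 32 plaquettes. Let
$$p=[1,2]^2\times\{0\},\qquad q=\{1\}\times[0,1]\times[0,1].$$
The plaquette $p$ spans the hole in the ring and $q$ is a cross-section of the
ring. Neither belongs to the torus. Their boundaries lie on the torus, meet only
at $(1,1,0)$, and cut it into a disc.

Fix $\beta>0$. Give the plaquettes of the torus the coupling $\beta$, give $p$
and $q$ the couplings $s$ and $t$, and set all other couplings to zero. With
$T=K_\beta^{*32}$, define
$$Z(s,t)=\iint T([x,y])\,K_s(x)\,K_t(y)\,dx\,dy.$$
By~(\ref{eq:torus}), this is the partition function up to a function of $s$
times a function of $t$. Hence $\Cov(W_p,W_q)=\partial_s\partial_t\log Z$.

Since $[x,y]=I$ when either argument is $I$, each of $Z(u,0)$, $Z(0,u)$ and
$Z(u,u)$ tends to $T(I)$ as $u\to\infty$. By Lemma~\ref{lem:strict},
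$$\int_0^u\!\!\int_0^u\Cov(W_p,W_q)\,ds\,dt=\log\frac{Z(u,u)Z(0,0)}{Z(u,0)Z(0,u)}
\longrightarrow\log\frac{\iint T([x,y])\,dx\,dy}{T(I)}<0.$$
So the covariance is negative for some $s,t>0$. By continuity it stays negative
when the zero couplings are made slightly positive. \qed

\noindent{\em Remark:} For $SU(N)$ and $U(N)$, $N\ge2$, one can take $s=t=\beta$
for any small $\beta>0$. Indeed, $K_\beta$ is the sum of 1, a multiple of $W$ of
order $\beta$, and an $O(\beta^2)$ class function orthogonal to $1,\chi,\bar\chi$.
Hence $T=1+aW+O(\beta^{64})$ with $a\asymp\beta^{32}$. Conjugation by $x$,
averaged against $K_s$, multiplies traceless matrices by
$k(s)=\int K_s\,(|\chi|^2-1)/(N^2-1)$. This gives
$$\iint W([x,y])K_s(x)K_t(y)\,dx\,dy=N-(N-N^{-1})(1-k(s))(1-k(t)).$$
Since $k'(0)=0<k''(0)$, the covariance at $s=t=\beta$ is
$-a(N-N^{-1})k'(\beta)^2+O(\beta^{64})$. This is negative and of order $\beta^{34}$.

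\medskip
\noindent{\bf Proof of (ii).} Let $f_j=W^{2j}/\int W^{2j}-1$. As $j\to\infty$,
the probability measures $(1+f_j)\,dg$ concentrate on the set
$\{|W|=N\}=G\cap\{I,-I\}$, whose elements are central. Write each of $f_j(x)$ and
$f_j(y)$ as $(1+f_j)-1$ and expand. With $T_0$ as in Lemma~\ref{lem:layer}, we get
$$\lim_{j\to\infty}\iint f_j(x)f_j(y)\,T_0([x,y])\,dx\,dy
=T_0(I)-2T_0(I)+\iint T_0([x,y])\,dx\,dy.$$
The right side is negative by Lemma~\ref{lem:strict}. Fix $j$ for which the
integral on the left is negative, and call its value $-c$. We have
$\av{f_j(P)}=O(\beta^{4L})$ by~(\ref{eq:one}) and $\av{f_j(U_p)}=O(\beta)$ by
Lemma~\ref{lem:os}. So~(\ref{eq:two}) gives
$$\Cov(f_j(P),f_j(U_p))=-c\beta^{4L}+O(\beta^{4L+1})$$
uniformly in $n$. The covariance in the theorem is a positive multiple of this
one. \qed

\section{Proof of Theorem~\ref{th:all}.} \label{sec:all}

The idea is to weight the Gibbs state by a ferromagnetic observable which forces
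$U_\gamma^a$ to be close to $I$, and to show that $U_\gamma$ then stays away from
$I$. We first express this constraint by means of self-avoiding loops.

\begin{lem} \label{lem:graph}
For every integer $a\ge2$ there are a finite connected subgraph $\Gamma$ of
$\Z^3$ and self-avoiding loops $\gamma,\gamma',\sigma_1,\ldots,\sigma_\ell$ in
$\Gamma$ with the following property. The space obtained by attaching an abstract
disc to $\Gamma$ along each $\sigma_i$ has fundamental group $\Z_a$. In this
group, $\gamma$ represents a generator and $\gamma'$ represents its square.
\end{lem}

\pf Triangulate the two-dimensional complex of the presentation
$\langle x,y\mid x^a,\,x^2y^{-1}\rangle$ so that the circles $x$ and $y$ are
subcomplexes. Its 1-skeleton has the required property, with these circles as
$\gamma,\gamma'$ and the boundaries of the triangles as the $\sigma_i$. It remains
to place this graph in $\Z^3$.

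Replace each vertex of degree $k$ by a path with $k$ vertices, one for each
incident edge. Collapsing these paths is a homotopy equivalence, and each
self-avoiding loop lifts to a self-avoiding loop. So we may assume that all
degrees are at most three. Put vertex $i$ at $(3i,0,0)$, and assign to its edges
distinct points among $(3i-1,0,0)$, $(3i,0,0)$ and $(3i+1,0,0)$. Number the edges
$1,2,\ldots$. From each end of edge $j$, go along the first axis to the assigned
point, then up to height $j$ in the third coordinate, and then one step in the
second coordinate. Join the two resulting points along the line
$\Z\times\{1\}\times\{j\}$. These routes meet only at common endpoints, so they
form a subdivision of the graph. \qed

Let $\TT$ be a maximal torus of $G$, of dimension $r$. Weyl's integration formula
(\cite{BD}, Chapter~IV) states that $\int_Gf=\int_\TT f\Delta$ for class functions
$f$. Here $\Delta$ is smooth and nonnegative, and it is positive on a dense open
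set. Call an element of $G$ {\bf regular} if it is conjugate to a point where
$\Delta>0$. Since $G$ is non-abelian, $I$ is not regular. In $SU(N)$ and $U(N)$,
the regular elements are those with distinct eigenvalues. Put
$$\RR_a=\{x\in G:\ x\mbox{ is regular and }x^a=I\}.$$
This is a finite union of conjugacy classes. It is nonempty for some $a\ge2$,
because elements of finite order are dense in $\TT$.

Fix such an $a$, take the loops of Lemma~\ref{lem:graph}, and define the
nonnegative ferromagnetic observables
$$F_k=\prod_{i=1}^\ell\Big(\frac{N+W_{\sigma_i}}{2N}\Big)^k.$$
Let $\mu$ be a Gibbs state and let $\mu_k$ be the probability measure
$F_k\,d\mu/\av{F_k}$.

\begin{lem} \label{lem:conc}
As $k\to\infty$, every weak limit point of the law of $U_\gamma$ under $\mu_k$ is
supported on $\RR_a$ and gives positive mass to each conjugacy class in $\RR_a$.
Also, $W_{\gamma'}-W(U_\gamma^2)\to0$ in $\mu_k$-probability.
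\end{lem}

\pf Choose a base point on $\gamma$ and a spanning tree of $\Gamma$ containing
all edges of $\gamma$ but one. Each edge outside the tree determines a based
loop, and these loops freely generate the fundamental group of $\Gamma$. Call
their holonomies $x=g_1,g_2,\ldots,g_m$, where $x=U_\gamma$. Under product Haar
measure they are independent and Haar distributed. By the definition of a Gibbs
state, the marginal of $\mu$ on the edges of $\Gamma$ has a density lying between
two positive constants. The same is therefore true of the law of
$(g_1,\ldots,g_m)$. This is the only property of $\mu$ which we use.

Each $U_{\sigma_i}$ is conjugate to a word $w_i$ in $g_1,\ldots,g_m$. In the free
group, the normal closure of these words is the kernel of a homomorphism onto
$\Z_a$ which sends $x$ to 1. Let $a_j\in\{0,\ldots,a-1\}$ be the image of $g_j$.
The same kernel is the normal closure of $x^a$ and the $g_jx^{-a_j}$, $j\ge2$. So
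each word in either list is a finite product of conjugates of words in the other
list and their inverses. By~(\ref{eq:tri}),
\begin{equation} \label{eq:H}
H:=\sum_i\psi(U_{\sigma_i})\ \asymp\ \|x^a-I\|^2+\sum_{j=2}^m\|g_j-x^{a_j}\|^2.
\end{equation}
In the same way, $|W_{\gamma'}-W(x^2)|\le C\sqrt H$. Note that
$F_k=\prod_i(1-\psi(U_{\sigma_i})/2N)^k\le e^{-kH/2N}$. Put
$\lambda_k=k^{-r/2-(m-1)D/2}$.

Let $\tau_0\in\RR_a\cap\TT$. Consider the event that $x$ is conjugate to a point
of $\TT$ within $k^{-1/2}$ of $\tau_0$, and that $\|g_j-x^{a_j}\|\le k^{-1/2}$ for
all $j\ge2$. Since $\Delta(\tau_0)>0$, its $\mu$-probability is at least
$c\lambda_k$. On this event $H\le C/k$, so $F_k\ge c$ for large $k$. The event
therefore contributes at least $c\lambda_k$ to $\av{F_k}$.

For an upper bound, let $\TT_a$ be the finite set $\{\tau\in\TT:\tau^a=I\}$. Since
$\tau\mapsto\tau^a$ is a covering map, $\|\tau^a-I\|\ge c\dist(\tau,\TT_a)$. Let $B$
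be a closed set invariant under conjugation. Using~(\ref{eq:H}) and integrating
first over $g_2,\ldots,g_m$ gives
$$\av{F_k\,1_{\{x\in B\}}}\le Ck^{-(m-1)D/2}\int_{B\cap\TT}
e^{-ck\dist(\tau,\TT_a)^2}\Delta(\tau)\,d\tau.$$
Taking $B=G$, we conclude that $\av{F_k}\asymp\lambda_k$. Together with the
previous paragraph, this shows that each class in $\RR_a$ has positive mass in
any limit point.

Now let $B$ be disjoint from $\RR_a$. Then $B$ stays away from the regular points
of $\TT_a$, and $\Delta$ vanishes at the other points of $\TT_a$. Hence
$\Delta(\tau)\le C\dist(\tau,\TT_a)$ on $B\cap\TT$, and the bound above is
$O(k^{-1/2}\lambda_k)$. So $\mu_k(x\in B)\to0$. Finally, for each $\epsilon>0$ we have
$\mu_k(H>\epsilon)\le Ce^{-k\epsilon/2N}/\lambda_k\to0$, which proves the last
statement. \qed

\noindent{\bf Proof of Theorem~\ref{th:all}.} Let $\nu$ be a limit point as in
Lemma~\ref{lem:conc}, and let $k\to\infty$ along the corresponding subsequence.

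For (i), let $B_0$ be the maximum of $N+W$ on the compact set $\RR_a$. Since
$I\notin\RR_a$, we have $B_0<2N$. The law of $U_\gamma$ under $\mu$ has full
support, so $\av{(N+W_\gamma)^j}^{1/j}\to2N$. Choose $j$ so that the ferromagnetic
observable $F'=(N+W_\gamma)^j$ has $\av{F'}>B_0^j$. Then
$$\frac{\av{F_kF'}}{\av{F_k}}\longrightarrow\int(N+W)^j\,d\nu\le B_0^j<\av{F'},$$
and (G2) fails for large $k$.

For (ii), take $a=N+1$. The eigenvalues of an element $x\in\RR_a$ are all the
$a$th roots of unity except one, say $\omega=e^{i\theta}$. Since $a\ge3$, these
roots sum to zero, and so do their squares. Thus $\chi(x)=-\omega$ and
$\chi(x^2)=-\omega^2$. Also $\det x=(-1)^N/\omega$, so the class with
$\omega=(-1)^N$ occurs in both $SU(N)$ and $U(N)$. By Lemma~\ref{lem:conc}, for each $j$,
$$\frac{\av{F_kW_{\gamma'}W_\gamma^{2j}}}{\av{F_k}}\longrightarrow
-\int\cos(2\theta)\cos^{2j}\theta\,d\nu.$$
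As $j\to\infty$, the right side tends to $-\nu(\omega\mbox{ is real})$, which is
negative. So for suitable $j$ and $k$, the ferromagnetic observable
$F_kW_{\gamma'}W_\gamma^{2j}$ has negative expectation. \qed

\section{Proof of Theorem~\ref{th:pol}.} \label{sec:pol}

We first show that a large spatial coupling disorders $P$. We then show that a
large temporal coupling orders $P$ if the spatial coupling is bounded.

\begin{lem} \label{lem:disorder}
Under the hypotheses of Theorem~\ref{th:pol}, fix $t>0$. Suppose that either
(a) $t$ is sufficiently small, or (b) $G$ is connected and $d=3$. Then
$M_n(s,t)\to1$ as $\min(n,s)\to\infty$.
\end{lem}

\pf Let $X_v$ be the variable on the edge from $(v,0)$ to $(v,1)$. For neighbors
$u,v\in\Z_n^{d-1}$, let $U_{uv}$ and $U'_{uv}$ be the variables on the spatial
edges from $u$ to $v$ at times 0 and 1. The terms of the action which involve the
$X_v$ are
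\begin{equation} \label{eq:layer0}
t\sum_{uv}W\big(X_uU'_{uv}X_v^{-1}U_{uv}^{-1}\big).
\end{equation}
Also $P=X_0g$, where $g$ does not depend on the $X_v$. Let $Q=[-R,R]^{d-1}$ and
assume $n>2R+1$. For $v\in Q$, let $\tau_v$ be the holonomy at time 0 along a fixed
path in $Q$ from 0 to $v$, with $\tau_0=I$. For each edge of $Q$ put
$Y_{uv}=\tau_uU_{uv}\tau_v^{-1}$. This is the holonomy of a loop in $Q$, so it is a
product of a fixed number of conjugates of spatial plaquette holonomies and their
inverses. By~(\ref{eq:tri}) and Lemma~\ref{lem:flat}, for fixed $R$,
\begin{equation} \label{eq:Y}
\av{\|Y_{uv}-I\|}\to0\quad\mbox{as }s\to\infty,\mbox{ uniformly in }n.
\end{equation}

{\em Case (a).} Condition on all variables other than the $X_v$. This leaves a
nearest neighbor spin system with pair energies bounded by $tN$. For small $t$ it
satisfies Dobrushin's condition, uniformly in the conditioning and in $n$. Let
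$\rho_R$ be the law of $X_0$ when only the edges of $Q$ are kept
in~(\ref{eq:layer0}). By Dobrushin's comparison theorem (\cite{Ge}, Theorem~8.20),
the conditional law of $X_0$ is within $Ce^{-cR}$ of $\rho_R$ in total variation.
Hence $|M_n(s,t)-1|\le Ce^{-cR}+\av\Psi$, where
$$\Psi=\max_{g\in G}\Big|\int|\chi(xg)|^2\,d\rho_R(x)-1\Big|$$
is a continuous function of the variables $U_{uv},U'_{uv}$ on $Q$.

Suppose that all $Y_{uv}$ equal $I$. Then for each $h\in G$, the terms
of~(\ref{eq:layer0}) in $Q$ are invariant under
$X_v\mapsto\tau_v^{-1}h\tau_vX_v$. So $\rho_R$ is Haar measure and $\Psi=0$. By
compactness and~(\ref{eq:Y}), $\av\Psi\to0$ as $s\to\infty$, uniformly in $n$.
Now let $R\to\infty$.

{\em Case (b).} Let $\eta>0$. Since $\Z^2$ is recurrent, there is a finitely
supported $f:\Z^2\to[0,1]$ with $f(0)=1$ and $\sum_{uv}(f(u)-f(v))^2\le\eta$. Take
$R$ so large that $f$ is supported in the interior of $Q$. Let $\xi$ be an element
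of the Lie algebra of $G$ with $\|\xi\|=1$. Let $\DD$ be the generator of the flow
$$X_v\mapsto\exp\big(\theta f(v)\,\tau_v^{-1}\xi\tau_v\big)X_v,\qquad\theta\in\mathbb R,$$
which fixes all other variables. This flow preserves product Haar measure. Write
the density of the Wilson measure as $e^{-S}$. Integration by parts gives
$\av{\DD F}=\av{F\,\DD S}$ for smooth $F$, and in particular
$\av{(\DD S)^2}=\av{\DD^2S}$. Therefore
\begin{equation} \label{eq:ward}
|\av{\DD F}|\le\|F\|_\infty\av{\DD^2S}^{1/2}.
\end{equation}

Consider the term $W(U_p)$ of~(\ref{eq:layer0}) belonging to an edge $uv$ of $Q$.
The flow turns it into $W(e^{-\theta B}e^{\theta A}U_p)$, where
$$A=f(u)\,\tau_u^{-1}\xi\tau_u,\qquad B=f(v)\,\tau_u^{-1}Y_{uv}\xi Y_{uv}^{-1}\tau_u.$$
Its second derivative at $\theta=0$ is
$\operatorname{Re}\tr\big(((A-B)^2+AB-BA)U_p\big)$. Since
$\|Y\xi Y^{-1}-\xi\|\le2\|Y-I\|$, this is at most
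$C(f(u)-f(v))^2+C\|Y_{uv}-I\|$ in absolute value, where $C$ depends only on $N$.
Summing over edges and using~(\ref{eq:Y}), we find that
$\av{\DD^2S}\le2Ct\eta$ when $n$ and $s$ are large.

The flow sends $P$ to $e^{\theta\xi}P$. For a smooth function $\phi$ on $G$, we thus
have $\DD(\phi(P))=(\partial_\xi\phi)(P)$, where
$\partial_\xi\phi(x)=\frac d{d\theta}\phi(e^{\theta\xi}x)|_{\theta=0}$. As $\eta$ was
arbitrary,~(\ref{eq:ward}) shows that $\av{\partial_\xi\phi(P)}\to0$ as
$\min(n,s)\to\infty$. Apply this to $\phi=\partial_\xi\chi_\pi$ and sum over an
orthonormal basis of the Lie algebra. The operator $\sum_\xi\partial_\xi^2$ is the
Casimir operator. Because $G$ is connected, each nontrivial irreducible character
is an eigenfunction of it with nonzero eigenvalue. Hence $\av{\chi_\pi(P)}\to0$.
By irreducibility, $|\chi|^2-1$ is a finite sum of such characters. \qed

\begin{lem} \label{lem:order}
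Let $G$ be connected and $d=3$, and fix $L$ and $s_0$. If $B\subset G$ is a compact
set containing no central element, then
$$\lim_{t\to\infty}\ \limsup_{n\to\infty}\ \sup_{0\le s\le s_0}\av{1_{\{P\in B\}}}=0.$$
\end{lem}

\pf Let $t>1$, $z=z(t)$ and $T=K_t^{*L}$. Constants below do not depend on $t$,
$n$ or $s\le s_0$. Let $Z_0[F]$ be the Haar integral of $F\prod_pK_t(U_p)$, the
product being over temporal plaquettes. The $L$ temporal plaquettes above an edge
of $\Z_n^2$ form a cylinder, which becomes a disc when cut at time 0. So if $F$
depends only on the Polyakov loops, Lemma~\ref{lem:disc} gives
$$Z_0[F]=\int F\prod_{uv}\Phi(P_u,P_v)\prod_vdP_v,\qquad
\Phi(x,x')=\int T(xyx'^{-1}y^{-1})\,dy.$$

We have $0\le\Phi\le1/z$ and $\int\Phi(x,x')\,dx'=1$. By Schur's lemma,
\begin{equation} \label{eq:schur}
\int\chi_\pi(xyx'^{-1}y^{-1})\,dy=\chi_\pi(x)\overline{\chi_\pi(x')}/d_\pi.
\end{equation}
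With Lemma~\ref{lem:strict}, this shows that $\Phi$ is a symmetric positive
semidefinite kernel. Put $h(x)=z\Phi(x,x)$, so that $0\le h\le1$ and
\begin{equation} \label{eq:cs}
\Phi(x,x')\le z^{-1}\sqrt{h(x)h(x')}.
\end{equation}
By~(\ref{eq:upper}),
$$h(x)\le L\int\exp\big(-t\|[x,y]-I\|^2/(2L^2)\big)\,dy.$$
The integral is continuous in $x$, and as $t\to\infty$ it decreases to the Haar
measure of the centralizer of $x$. For $x\in B$ the centralizer is a proper closed
subgroup of a connected group, so it has measure zero. By Dini's theorem,
$$\delta(t):=\max\big(1/t,\ \sup\nolimits_Bh\big)\to0\quad\mbox{as }t\to\infty.$$

Let $\mathcal N$ be the number of $v$ with $P_v\in B$. Apply~(\ref{eq:cs}) to the
$n^2$ edges of $\Z_n^2$ in the second coordinate direction. Their product is at
most $z^{-n^2}\prod_vh(P_v)\le z^{-n^2}\delta^{\mathcal N}$. The remaining edges form
$n$ disjoint cycles. On each cycle, bound one factor by $1/z$; the other factors
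then integrate to one. Thus
$$Z_0[\delta^{-\mathcal N}]\le z^{-n^2-n}.$$
For a lower bound on $Z_0[1]$, restrict each $P_v$ to lie within $t^{-1/2}$ of $I$,
a set of measure at least $cz$. By~(\ref{eq:tri}) and Lemma~\ref{lem:kernel}, each
of the $2n^2$ factors $\Phi$ is then at least $c/z$. Hence $Z_0[1]\ge(c/z)^{n^2}$.

The spatial plaquettes contribute a weight $\exp(-s\sum\psi(U_p))$, which lies
between $e^{-2Ns_0Ln^2}$ and 1. It follows that
$\av{\delta^{-\mathcal N}}\le e^{Cn^2}z^{-n}$. When $\delta<1$, Jensen's inequality
and translation invariance give
$$\av{1_{\{P\in B\}}}=\frac{\av{\mathcal N}}{n^2}\le
\frac{C+n^{-1}\log(1/z(t))}{\log(1/\delta(t))}.$$
Let $n\to\infty$ and then $t\to\infty$. \qed

\noindent{\bf Proof of Theorem~\ref{th:pol}.} For (i), apply~(\ref{eq:one}) with
spatial coupling 0, $\beta=t$ and $f=|\chi|^2-1$. Since $\chi$ is a nontrivial
irreducible character, $\int W=0$ and $T_0$ is a positive multiple of $W$.
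By~(\ref{eq:schur}),
$$\iint f(x)W([x,y])\,dx\,dy=\frac1N\int(|\chi|^2-1)|\chi|^2=
\frac1N\int(|\chi|^2-1)^2>0.$$
So $M_n(0,t)\ge1+ct^{4L}$ for all small $t$ and all $n$. Comparing this with case
(a) of Lemma~\ref{lem:disorder} proves (i).

For (ii), we may assume $\epsilon<1$. Central elements are scalar matrices, so the
compact set $B=\{x:|\chi(x)|^2\le N^2-\epsilon/2\}$ contains none of them. By
Lemma~\ref{lem:order}, for every large $t$ we have
$\av{1_{\{P\in B\}}}\le\epsilon/(2N^2)$ for all $s\le s_0$ and all large $n$. This
gives $M_n(s,t)\ge N^2-\epsilon$. The bound for large $s$ follows from case (b) of
Lemma~\ref{lem:disorder}. \qed

\end{document}
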